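\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\spf}{\mathfrak{sp}_4}
\numberwithin{equation}{section}

\begin{document}

\title{\large INFINITELY MANY KNOTS with the SAME $\spf$ INVARIANT}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 1986 Kanenobu found infinitely many knots with the same Homflypt polynomial. Whether the Kauffman polynomial admits such a family is an open problem. We solve the problem for its specialization to the quantum invariant of the four-dimensional representation of $\spf$. For every $m$ we construct infinitely many ribbon knots which share this invariant, the Homflypt polynomial, and all Vassiliev invariants of order at most $m$. A colored Jones polynomial tells these knots apart, so the problem for the full two-variable polynomial remains open.
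\end{abstract}

\section{Introduction}

Infinite families of knots with one Homflypt polynomial were discovered by T.~Kanenobu \cite{K1,K2}. His knots contain two bands, each of which becomes trivial when the other is cut, and the family is obtained by twisting the bands in opposite senses. The construction was extended in \cite{W,Ma}. It depends on the fact that the Homflypt skein module of a band has rank two: one eigenvector of the twist is the cut band, and there is only one other. For the Kauffman polynomial the rank is three. Kanenobu's question, whether infinitely many knots can have the same Kauffman polynomial, has not been answered; see \cite[Problem 1.91]{Ki} and \cite{I,Ta}.

The answer is known to be positive for some parts of the polynomial. Among the specializations to the defining representations of the orthogonal and symplectic Lie algebras, those for $\mathfrak{sp}_2$ and $\mathfrak{so}_4$ are the Jones polynomial and its square, and so are covered by \cite{K1}. Y.~Miyazawa \cite{Mi} treated the $Q$ polynomial, and Kanenobu \cite{K3} treated the $Q$ and Homflypt polynomials together. H.~Takioka \cite{Ta} treated any finite number of the coefficient polynomials. To our knowledge, no family was known for a non-trivial representation of a simple Lie algebra which is not of type $A$.

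In this paper we give one for the four-dimensional representation of $\spf\cong\mathfrak{so}_5$. The corresponding invariant, which we call the \emph{$\spf$ invariant}, is the one computed by Kuperberg's $B_2$ spider \cite{Ku}. Its skein module of a band has rank three.

\begin{theorem}\label{main}
For every $m\ge 1$ there are infinitely many distinct ribbon knots which have the same $\spf$ invariant, the same Homflypt polynomial, and the same Vassiliev invariants of order at most $m$.
\end{theorem}

The new ingredient is a band whose end is a loop around the band itself. Such a band annihilates every simple summand $W$ of $V^*\otimes V$ which does not occur in $W\otimes W$. For $\spf$ this removes one of the three eigenvalues of the twist, and Kanenobu's idea can then be applied to the other two.

In Section 2 we define the knots. In Section 3 (resp.\ Section 4) we show that the $\spf$ invariant and the Homflypt polynomial are constant on the family (resp.\ that a colored Jones polynomial takes infinitely many values on it). Theorem \ref{main} is the union of Theorems \ref{basic}, \ref{same} and \ref{distinct}. In the last section we translate the result into a congruence for the Kauffman polynomial, and we explain why it falls short of an answer to Kanenobu's question.

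\section{Definitions and basic properties of hooks}

We describe tangles by formulas which make sense in any strict ribbon category $\mathcal C$; see \cite[Chapter I]{T2} for the definitions. We write $\one$ for the unit object, $c_{X,Y}$ for the braiding, $\theta_X$ for the twist, and
\[
\ev_X: X^*\otimes X\to\one,\qquad \coev_X:\one\to X\otimes X^*,
\]
\[
\ev'_X: X\otimes X^*\to\one,\qquad \coev'_X:\one\to X^*\otimes X
\]
for the caps and cups. Let $D_{X,Y}=c_{Y,X}\,c_{X,Y}$ be the double braiding. Both $\theta$ and $D$ are natural, and $\theta_\one$, $D_{X,\one}$ and $D_{\one,X}$ are identities.

The basic example is the category $\mathcal T$ of framed oriented tangles, in which the morphisms $\one\to\one$ are the framed links. For every object $V$ of $\mathcal C$ there is a ribbon functor $F_V:\mathcal T\to\mathcal C$ which sends a single positively oriented point to $V$ \cite{RT,T2}. If $\mathcal C$ is linear over a field and $\End(V)$ and $\End(\one)$ consist of scalars, then $F_V(K)$ is a scalar for every framed knot $K$. Raising the framing by one multiplies it by $\theta_V$. The \emph{invariant associated with $V$} is the value of $F_V$ on the $0$-framed knot.

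For $g:X\otimes Z\to Y\otimes Z$, closing the strand $Z$ on the right gives the \emph{partial trace}
\[
\tr_Z(g)=(1_Y\otimes\ev'_Z)(g\otimes 1_{Z^*})(1_X\otimes\coev_Z):X\to Y .
\]
It satisfies $\tr_Z\big((u\otimes 1_Z)\,g\,(v\otimes 1_Z)\big)=u\tr_Z(g)\,v$. A morphism may also be slid along the closing arc: if $g:X\otimes Z\to Y\otimes Z'$ and $f:Z'\to Z$, then
\begin{equation}\label{slide}
\tr_Z\big((1_Y\otimes f)\,g\big)=\tr_{Z'}\big(g\,(1_X\otimes f)\big).
\end{equation}

Fix an object $V$ and an integer $k\ge1$, and put $B=V^*\otimes V$. In $\mathcal T$ we take $V$ to be a single point, so that a strand labelled by $B$ is the pair of oppositely oriented edges of a band. For each object $X$ we define the \emph{hooks} $H^j_X:X\otimes B\to X$ $(j\ge0)$ by
\begin{align}
H^0_X&=(1_X\otimes\ev_V)\,(D_{X,V^*}^{\,k}\otimes 1_V),\label{H0}\\
H^{j+1}_X&=\tr_B\big(D_{X,B}^{\,k}\,(1_X\otimes H^j_B)\big).\label{Hj}
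\end{align}
In $H^0_X$ the band is closed off by an arc which winds $k$ times around $X$. In $H^{j+1}_X$ the whole band winds $k$ times around $X$, turns back, and ends in the hook $H^j$ around an earlier part of itself.

Now fix $m\ge1$ and write $H=H^m$. Put
\begin{align*}
R&=\tr_B\big(H_B\,(1_B\otimes H_B)\,(1_B\otimes 1_B\otimes H_B)\big):B^{\otimes 3}\to\one,\\
S&=(1_{V^*}\otimes\coev_V\otimes\coev_V\otimes 1_V)\,\coev'_V:\one\to B^{\otimes3}.
\end{align*}
In $R$ the third band is hooked around the second, the second around the first, and the first around the third. The tangle $S$ has no crossings and joins its six endpoints in the pairs $16$, $23$, $45$. For integers $n_1,n_2,n_3$ we define the framed link
\[
K(n_1,n_2,n_3)=R\,(\theta_B^{n_1}\otimes\theta_B^{n_2}\otimes\theta_B^{n_3})\,S,
\]
and we set $K_n=K(n,n,-2n)$. The dependence on $k$ and $m$ is not shown in the notation. The functor $F_V$ takes each of these tangles to the morphism of $\mathcal C$ given by the same formula.

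\begin{lemma}\label{transport}
The following hold in every strict ribbon category.
\begin{enumerate}
\item[(i)] For $f:X\to Y$ we have $H^j_Y\,(f\otimes 1_B)=f\,H^j_X$.
\item[(ii)] For $i:W\to B$, let $\ell=H^j_W\,(1_W\otimes i):W\otimes W\to W$. Then
\[
H^{j+1}_X\,(1_X\otimes i)=\tr_W\big(D^{\,k}_{X,W}\,(1_X\otimes\ell)\big).
\]
\item[(iii)] Given morphisms $i_a:W_a\to B$, put $h_{ab}=H_{W_a}(1\otimes i_b):W_a\otimes W_b\to W_a$. Then
\[
R\,(i_a\otimes i_b\otimes i_c)=\tr_{W_a}\big(h_{ab}\,(1\otimes h_{bc})\,(1\otimes 1\otimes h_{ca})\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) In \eqref{H0} and \eqref{Hj} the object $X$ enters only through $D$, which is natural.

(ii) By (i), $H^j_B(i\otimes 1_B)=i\,H^j_W$. By the naturality of $D$ it follows that
\[
H^{j+1}_X(1_X\otimes i)=\tr_B\big(D^{\,k}_{X,B}(1_X\otimes iH^j_W)\big)
=\tr_B\big((1_X\otimes i)\,D^{\,k}_{X,W}(1_X\otimes H^j_W)\big).
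\]
Now apply \eqref{slide} with $f=i$.

(iii) Three applications of (i) give
\[
R\,(i_a\otimes i_b\otimes i_c)=\tr_B\big(i_a\,h_{ab}\,(1\otimes h_{bc})\,(1\otimes 1\otimes H_{W_c})\big),
\]
and we apply \eqref{slide} with $f=i_a$.
\end{proof}

The topological properties of our links are collected in the next theorem.

\begin{theorem}\label{basic}
\begin{enumerate}
\item[(i)] $K(n_1,n_2,n_3)$ is a knot, and its framing does not depend on $n_1,n_2,n_3$.
\item[(ii)] $K(n_1,n_2,n_3)$ is a ribbon knot.
\item[(iii)] Its Vassiliev invariants of order at most $m$ do not depend on $n_1,n_2,n_3$.
\end{enumerate}
\end{theorem}

\begin{proof}
We allow integral linear combinations of tangles. For every $\kappa:B\to\one$, naturality and \eqref{slide} give
\begin{equation}\label{retract}
\begin{gathered}
\kappa\,\theta_B=\kappa,\qquad
\tr_B\big(D^{\,r}_{X,B}(1_X\otimes 1_B\otimes\kappa)\big)=1_X\otimes\kappa\quad(r\in\mathbb Z),\\
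\tr_B(1_B\otimes\kappa\otimes\kappa\otimes\kappa)=\kappa^{\otimes3}.
\end{gathered}
\end{equation}
These identities say that a band with a free end can be untwisted and pulled back.

(i) Crossing changes turn every $D^k$ in \eqref{H0} and \eqref{Hj} into the identity. By \eqref{retract} they turn $H_X$ into $1_X\otimes\ev_V$, and our link into $\ev_V^{\otimes3}S$, which is a single circle. The tangle $\theta_B=D_{V^*,V}(\theta_{V^*}\otimes\theta_V)$ has two curls of one sign and two crossings of the other sign. Its writhe is therefore zero, and the framing does not depend on $n_1,n_2,n_3$.

(ii) Let $i=\coev'_V:\one\to B$. Inserting $i\,\ev_V$ into a band is an oriented saddle move. Doing this in the three bands just below $R$ gives the split union of $R\,i^{\otimes 3}$ and the trivial circle $\ev_V^{\otimes 3}S$. By Lemma \ref{transport}(ii) with $X=W=\one$, we have $H^m_\one\, i=H^0_\one\, i=\ev_V\,i$, a trivial circle. By Lemma \ref{transport}(iii), $R\,i^{\otimes3}$ is the trivial link of three components. Thus three saddle moves change our knot into the trivial link of four components, and the knot is ribbon.

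(iii) Let $I_j$ be spanned by the resolutions of singular tangles with at least $j$ double points. This filtration is compatible with compositions and tensor products, and $D^k-1\in I_1$. We show by induction that there is $\kappa_j:B\to\one$, independent of $X$, such that
\[
H^j_X\equiv 1_X\otimes\kappa_j \pmod{I_{j+1}}.
\]
For $j=0$ take $\kappa_0=\ev_V$. If $N=H^j_B-1_B\otimes\kappa_j$ lies in $I_{j+1}$, then by \eqref{retract}
\[
H^{j+1}_X=1_X\otimes\big(\kappa_j+\tr_B N\big)+\tr_B\big((D^{\,k}_{X,B}-1)(1_X\otimes N)\big),
\]
and the last term lies in $I_{j+2}$. This completes the induction. By \eqref{retract} again,
\[
K(n_1,n_2,n_3)\equiv\kappa_m^{\otimes 3}S\pmod{I_{m+1}}.
\]
The right side does not involve $n_1,n_2,n_3$, and invariants of order at most $m$ vanish on $I_{m+1}$.
\end{proof}

\section{Twisting and the $\spf$ invariant}

In this section we show that, for $\spf$ and for $\mathfrak{sl}_N$, twists can be moved from one band to another without changing the invariant. For a complex simple Lie algebra $\mathfrak g$ we use the finite-dimensional $U_q(\mathfrak g)$-modules of type 1, over the field of rational functions in a suitable root of an indeterminate $q$. They form a semisimple ribbon category, which we replace by an equivalent strict one. Its simple objects have only scalar endomorphisms, and their tensor products decompose as those of the corresponding $\mathfrak g$-modules do \cite{CP}.

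\begin{theorem}\label{same}
For any $k,m\ge1$, the $\spf$ invariant and the Homflypt polynomial of $K(n_1,n_2,n_3)$ depend only on $n_1+n_2+n_3$. In particular they are the same for all the knots $K_n$.
\end{theorem}

We deduce this from a statement about an arbitrary ribbon category $\mathcal C$, linear over a field, in which $\one$ is simple with scalar endomorphisms. Assume that $B=V^*\otimes V$ is a finite direct sum of simple objects $W_a$ with scalar endomorphisms, and that there are no non-zero morphisms between non-isomorphic simple objects. Let $i_a:W_a\to B$ and $p_a:B\to W_a$ be the inclusions and projections, and let $\theta_a$ be the scalar by which the twist acts on $W_a$. Then $\theta_B=\sum_a\theta_a\,i_ap_a$, so
\begin{equation}\label{sum}
F_V\big(K(n_1,n_2,n_3)\big)=\sum_{a,b,c}\theta_a^{n_1}\theta_b^{n_2}\theta_c^{n_3}\,C_{abc},
\end{equation}
where $C_{abc}=R\,(i_a\otimes i_b\otimes i_c)(p_a\otimes p_b\otimes p_c)\,S$. We call $W_a$ \emph{persistent} if $W_a\not\cong\one$ and $\Hom(W_a\otimes W_a,W_a)\neq0$.

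\begin{theorem}\label{general}
We have $C_{abc}=0$ unless $W_a,W_b,W_c$ are all isomorphic to $\one$ or all persistent. Hence, if the twist acts by the same scalar $\theta$ on all persistent summands of $B$, there are scalars $C$ and $C'$ such that
\[
F_V\big(K(n_1,n_2,n_3)\big)=C+C'\,\theta^{\,n_1+n_2+n_3}
\]
for all $n_1,n_2,n_3$.
\end{theorem}

\begin{proof}
Suppose that $C_{abc}\ne0$. By Lemma \ref{transport}(iii), none of $h_{ab}$, $h_{bc}$, $h_{ca}$ is zero.

Since $m\ge 1$, Lemma \ref{transport}(ii) expresses $h_{ab}$ linearly in terms of a morphism $\ell:W_b\otimes W_b\to W_b$. Therefore $\ell\ne0$, and $W_b$ is either persistent or isomorphic to $\one$. The same argument applies to $W_c$ and $W_a$.

If $W_a\cong\one$, then $h_{ab}$ is a non-zero morphism $W_b\to\one$, and so $W_b\cong\one$. Likewise $W_b\cong\one$ implies $W_c\cong\one$, and $W_c\cong\one$ implies $W_a\cong\one$. This proves the first assertion. The second follows from \eqref{sum}.
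\end{proof}

\begin{proof}[Proof of Theorem \ref{same}]
By Theorem \ref{basic}(i) the framing correction is the same for all our knots, so it is enough to compare the values of $F_V$.

Let $V$ be the four-dimensional module of $U_q(\spf)$. Naming simple modules by their dimensions, we have
\[
V^*\otimes V\cong\one\oplus\mathbf 5\oplus\mathbf{10},\qquad
\mathbf 5\otimes\mathbf 5\cong\one\oplus\mathbf{10}\oplus\mathbf{14}.
\]
The second formula is the decomposition of $5\times5$ matrices, under $\mathfrak{so}_5$, into scalar, skew, and traceless symmetric ones. Thus $\mathbf 5$ is not persistent. At most one summand of $B$ is persistent, and Theorem \ref{general} applies.

If $V$ is the $N$-dimensional module of $U_q(\mathfrak{sl}_N)$, then $V^*\otimes V$ has only one non-trivial simple summand, and Theorem \ref{general} applies again. The invariants so obtained for $N\ge2$ are, up to normalization, the specializations $P(q^N,q-q^{-1})$ of the Homflypt polynomial $P$ \cite{T1}. Together they determine $P$.
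\end{proof}

\section{Twisting and the colored Jones polynomial}

In this section we show that the family is infinite.

\begin{theorem}\label{distinct}
There is $k_0$ such that, for all $k\ge k_0$ and $m\ge1$, the knots $K_n$ with $n$ sufficiently large are pairwise distinct.
\end{theorem}

Let $W_j$ $(j=0,1,2,\dots)$ be the simple $U_q(\mathfrak{sl}_2)$-module of dimension $2j+1$, over $\mathbb Q(q)$. Recall that
\[
W_a\otimes W_b\cong\bigoplus_{c=|a-b|}^{a+b}W_c,\qquad \theta_j=q^{2j(j+1)},
\]
and that $D_{W_a,W_b}$ acts on the summand $W_c$ by $\theta_c\theta_a^{-1}\theta_b^{-1}$. We take $V=W_1$. Then $V^*\cong W_1$ and $B\cong W_0\oplus W_1\oplus W_2$, and $J=F_V$ is the framed colored Jones polynomial for the three-dimensional module. The degree of a non-zero rational function of $q$ is the degree of its numerator minus that of its denominator. Since all $K_n$ have the same framing, Theorem \ref{distinct} is a consequence of the following.

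\begin{theorem}\label{degree}
There is $k_0$ such that, for all $k\ge k_0$ and $m\ge1$, the number $\deg J(K_n)-16n$ is constant for all sufficiently large $n$.
\end{theorem}

\begin{proof}
By Theorem \ref{general}, only the triple $(0,0,0)$ and the triples with $a,b,c\in\{1,2\}$ contribute to \eqref{sum}. Since $\theta_1=q^4$ and $\theta_2=q^{12}$, on these triples $\theta_a\theta_b\theta_c^{-2}$ is a power of $q$ with exponent at most $16$. The exponent equals $16$ only for $(a,b,c)=(2,2,1)$. So it suffices to prove that $C_{221}\ne0$.

For $a,b\in\{1,2\}$ the space $\Hom(W_a\otimes W_b,W_a)$ is one-dimensional. Choose a generator $y_{ab}$ of it, and define scalars $\alpha_b(k)$ and $\beta_{ab}(k)$ by
\[
H^0_{W_b}(1\otimes i_b)=\alpha_b(k)\,y_{bb},\qquad
\tr_{W_b}\big(D^{\,k}_{W_a,W_b}(1\otimes y_{bb})\big)=\beta_{ab}(k)\,y_{ab}.
\]
Applying Lemma \ref{transport}(ii) $m$ times, we get
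\begin{equation}\label{hab}
h_{ab}=\beta_{ab}(k)\,\beta_{bb}(k)^{m-1}\,\alpha_b(k)\;y_{ab}.
\end{equation}

\begin{claim}\label{nonzero}
For all sufficiently large $k$, none of the scalars $\alpha_b(k)$, $\beta_{ab}(k)$ with $a,b\in\{1,2\}$ is zero.
\end{claim}

\noindent\emph{Proof of the claim.}
Let $X$ and $Y$ be simple modules of odd dimension, and let $\varphi$ be a non-zero linear functional on $\End(X\otimes Y)$. The projections $P_c$ onto the simple summands form a basis of this space, and
\[
\varphi(D^{\,k}_{X,Y})=(\theta_X\theta_Y)^{-k}\sum_c\varphi(P_c)\,q^{2kc(c+1)}.
\]
Take the largest $c$ with $\varphi(P_c)\ne0$. For large $k$ its term has larger degree than every other non-zero term, so $\varphi(D^k_{X,Y})\ne0$. It remains to write $\alpha_b$ and $\beta_{ab}$ in this form, with $\varphi\ne0$ independent of $k$.

By duality, $f\mapsto(1\otimes\ev_V)(f\otimes1_V)$ is an isomorphism from $\End(W_b\otimes V^*)$ to $\Hom(W_b\otimes B,W_b)$. Since $i_b$ has a left inverse, composition with $1\otimes i_b$ maps the latter space onto $\Hom(W_b\otimes W_b,W_b)$. The coefficient of $y_{bb}$ is thus a non-zero functional of $f$, and its value at $D^k$ is $\alpha_b(k)$.

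Similarly, $f\mapsto\hat f=(1\otimes\ev'_{W_b})(f\otimes1)$ is an isomorphism from $\End(W_a\otimes W_b)$ to $\Hom(W_a\otimes W_b\otimes W_b^*,W_a)$. The morphism
\[
\hat y=(y_{bb}\otimes1)(1\otimes\coev_{W_b}):W_b\to W_b\otimes W_b^*
\]
is non-zero by duality, so it has a left inverse. By the definition of the partial trace,
\[
\tr_{W_b}\big(f\,(1\otimes y_{bb})\big)=\hat f\,(1\otimes\hat y).
\]
As $f$ varies, this takes every value in $\Hom(W_a\otimes W_b,W_a)$. The coefficient of $y_{ab}$ is thus a non-zero functional of $f$, and its value at $D^k$ is $\beta_{ab}(k)$. The claim is proved.

\medskip
Let $k_0$ be given by Claim \ref{nonzero}, and let $k\ge k_0$. By \eqref{hab} and Lemma \ref{transport}(iii), $C_{221}$ is a non-zero multiple of $\rho\,\sigma$, where
\begin{align*}
\rho&=\tr_{W_2}\big(y_{22}\,(1\otimes y_{21})\,(1\otimes1\otimes y_{12})\big):W_2\otimes W_2\otimes W_1\to\one,\\
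\sigma&=(p_2\otimes p_2\otimes p_1)\,S:\one\to W_2\otimes W_2\otimes W_1 .
\end{align*}
The trivial module occurs exactly once in $W_2\otimes W_2\otimes W_1$. Hence $\rho\,\sigma\ne0$ as soon as $\rho\ne0$ and $\sigma\ne0$.

Each of $\rho$ and $\sigma$ is a planar triangle with a non-zero trivalent vertex at every corner and with legs labelled $2,2,1$. The sides opposite to these legs are labelled $1,2,2$ in $\rho$, and $1,1,1$ in $\sigma$. Such a triangle equals a non-zero trivalent vertex times the quantum $6j$-symbol whose rows are the labels of the legs and of the opposite sides. At $q=1$ this symbol becomes Wigner's $6j$-symbol \cite{KR}. The two Wigner symbols in question satisfy \cite[Table 5]{E}
\[
\begin{Bmatrix}2&2&1\\1&2&2\end{Bmatrix}^2=\frac{7}{300},\qquad
\begin{Bmatrix}2&2&1\\1&1&1\end{Bmatrix}^2=\frac1{20}.
\]
So neither quantum symbol vanishes, and $C_{221}\neq0$.
\end{proof}

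\section{The two-variable Kauffman polynomial}

Let $Y_K(a,z)\in\mathbb Z[a^{\pm1},z]$ be the Kauffman polynomial of a knot $K$ in its Dubrovnik form. Its framed version satisfies $L_+-L_-=z(L_0-L_\infty)$, a positive curl contributes the factor $a$, and the unknot has value $1$. Up to normalization, the $\spf$ invariant is $Y_K(-q^5,q-q^{-1})$. The colored Jones polynomial of Section 4 is, after a rescaling of the variable, the $\mathfrak{so}_3$ specialization $Y_K(q^2,q-q^{-1})$ \cite{T1}.

\begin{corollary}
For all $n$,
\[
Y_{K_n}\equiv Y_{K_0}\pmod{a^2+(z^5+5z^3+5z)\,a-1}.
\]
If $k\ge k_0$, the polynomials $Y_{K_n}$ with $n$ sufficiently large are pairwise different.
\end{corollary}

\begin{proof}
Put $z=q-q^{-1}$. By Theorem \ref{same}, $Y_{K_n}-Y_{K_0}$ vanishes at $a=-q^5$. The substitution $q\mapsto-q^{-1}$ fixes $z$, so it also vanishes at $a=q^{-5}$. The modulus equals $(a+q^5)(a-q^{-5})$ and is monic in $a$ over $\mathbb Z[z]$. Multiply $Y_{K_n}-Y_{K_0}$ by a power of $a$ to make it a polynomial, and divide by the modulus. The remainder has degree at most one in $a$ and has two distinct roots, so it is zero. The second assertion follows from Theorem \ref{degree}.
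\end{proof}

Thus our knots do not answer Kanenobu's question itself. Nor does the second assertion of Theorem \ref{general} apply to the defining representations of $\mathfrak{sp}_{2n}$ with $n\ge3$, or of $\mathfrak{so}_N$ with $N=3$ or $N\ge5$. There the two non-trivial summands of $V^*\otimes V$ have different twists, and both are persistent: one because of the commutator of matrices, the other because of the traceless part of the anticommutator.

\end{document}
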